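\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Steady state large deviations in a field]{Steady state large deviations for one-dimensional, weakly asymmetric exclusion processes in arbitrary contact with reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the exclusion process on an interval, driven by a weak field $E$ and coupled to two reservoirs through contacts of resistances $A$ and $B$. We obtain a static variational formula for its quasi-potential, valid for every field, all reservoir densities in $(0,1)$ and all $A,B\ge 0$. It is a maximum in one part of the phase diagram and a minimum in the other. We then show that this functional gives the stationary probability of each configuration up to a factor $e^{o(N)}$, uniformly over all values of the resistances. Finally, if one contact is weak and the field is large, the quasi-potential is neither convex nor differentiable, whatever the densities of the reservoirs.
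\end{abstract}

\maketitle

\section{Introduction}

The free energy of a system kept out of equilibrium by reservoirs measures how unlikely a density profile is in the steady state. It is a non-local functional, and it has been computed for very few models. For the symmetric exclusion process in strong contact with the reservoirs it was found by Derrida, Lebowitz and Speer \cite{DLS}. Bertini, De Sole, Gabrielli, Jona-Lasinio and Landim \cite{B02,B03} recovered it as the quasi-potential of the dynamical large deviations.

These results have been extended in two directions. The first adds a weak field $E$ and keeps the contact strong. The formula is then due to Enaud and Derrida \cite{ED} and to Bertini, Gabrielli and Landim \cite{BGL} when the field does not overcome the reservoirs. The opposite case is treated in \cite{B10,B11}, where singularities of the quasi-potential, called Lagrangian phase transitions, are found for large fields.

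The second direction keeps $E=0$ and slows down the reservoirs, so that the contacts have macroscopic resistances $A,B>0$. Derrida, Hirschberg and Sadhu \cite{DHS} computed the free energy, and Bouley, Erignoux and Landim \cite{BEL} proved that it is the quasi-potential. They left the static large deviations and the phase transitions for later work. Still slower reservoirs, again with $E=0$, are studied in \cite{LV}. For an asymmetry which does not vanish with the size of the system, see \cite{HY}.

The known cases thus lie on the two slices $A=B=0$ and $E=0$. In this article we treat all values of $E$, $A$ and $B$. The density evolves according to
\begin{equation}\label{hyd}
\left\{
\begin{aligned}
&\partial_t w=-\nabla j\,,\qquad j=E\sigma(w)-\nabla w\,,\\
&A\,j(t,0)=\alpha-w(t,0)\,,\qquad B\,j(t,1)=w(t,1)-\beta\,,
\end{aligned}\right.
\end{equation}
where $\sigma(a)=a(1-a)$ and $\alpha$, $\beta$ are the densities of the reservoirs. We prove that, up to an additive constant, the quasi-potential at a profile $\gamma$ is an extremum over $\varphi$ of
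\begin{equation}\label{G}
\begin{aligned}
\ms G(\gamma,\varphi)=\int_0^1\big\{\mf h(\gamma)+(1-\gamma)\varphi&-\log(1+e^\varphi)+W(\nabla\varphi)\big\}\,dx\\
&+U_0(\varphi(0))+U_1(\varphi(1))\,.
\end{aligned}
\end{equation}
Here $\mf h(a)=a\log a+(1-a)\log(1-a)$, and the integral is the one of \cite{ED,BGL,B11}. The boundary potentials $U_0$, $U_1$ are explicit. They involve dilogarithms, and reduce to the logarithms of \cite{DHS,BEL} when $E=0$. The extremum is a maximum or a minimum according to a phase diagram which depends on $A$ and $B$. To our knowledge, no formula was available when a field and a weak contact are both present.

We also go beyond the large deviations principle for the steady state. We determine the probability of every single configuration to exponential order, uniformly in $A$ and $B$. The resistances may therefore depend on the size of the system in an arbitrary way.

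The computation of the quasi-potential follows the strategy of \cite{B02,B03}, used also in \cite{BGL,B11,BEL}: the optimal trajectory is expressed through an auxiliary solution of the hydrodynamic equation. The passage from dynamical to static large deviations is in the spirit of \cite{BG,F}. The uniformity comes from a different argument, which rewrites the matrix ansatz as a recursion with positive coefficients that is linear in the resistances.

\section{Notation and Results}

\noindent{\bf The model.} Throughout, $E\in\bb R$ and $\alpha,\beta\in(0,1)$ are fixed. Let $A,B>0$. The configurations are the elements $\eta$ of $\{0,1\}^{\{1,\dots,N-1\}}$. A particle jumps to an empty neighboring site at rate $N^2e^{E/2N}$ to the right and $N^2e^{-E/2N}$ to the left. At site $1$ particles are created at rate $N\alpha/A$ and removed at rate $N(1-\alpha)/A$. At site $N-1$ these rates are $N\beta/B$ and $N(1-\beta)/B$. Denote the stationary state by $\mu_N=\mu_N^{A,B}$. The model of \cite{BEL} is the case $E=0$, and strong contact corresponds to $A=B=1/N$.

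Let $\ms M$ be the set of measurable profiles $\gamma:[0,1]\to[0,1]$, with the distance
\[
d(\gamma,\gamma')=\max_{0\le x\le1}\Big|\int_0^x(\gamma-\gamma')\,dy\Big|\,.
\]
It is compact, and $d$ metrizes weak convergence. The profile $\gamma_\eta$ of a configuration $\eta$ equals $\eta_i$ on the $i$-th of the $N-1$ equal subintervals of $[0,1]$.

\smallskip\noindent{\bf Hydrodynamic equation.} The macroscopic objects are defined for all $A,B\ge0$. We call the left end-point \emph{pinned} if $A=0$, and the right one if $B=0$. Write $\mc H^1$ for the Sobolev space on $[0,1]$ and $\<\cdot,\cdot\>$ for the scalar product of $L^2$. A field $H\in\mc H^1$ is \emph{admissible} if it vanishes at the pinned end-points. A density in $\mc H^1$ is \emph{admissible} if it takes there the value of the reservoir. By Lemma \ref{stat}, equation \eqref{hyd} has a unique stationary profile $\bar\rho$. It is smooth and $0<\bar\rho<1$. Let $\bar\varphi=\mf h'(\bar\rho)=\log[\bar\rho/(1-\bar\rho)]$.

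\smallskip\noindent{\bf Dynamical large deviations.} The Hamiltonian is
\begin{gather*}
\begin{aligned}
\ms H(\gamma,H)={}&\<E\sigma(\gamma)-\nabla\gamma,\nabla H\>+\<\sigma(\gamma),(\nabla H)^2\>\\
&+\mf b_{\alpha,A}(\gamma(0),H(0))+\mf b_{\beta,B}(\gamma(1),H(1))\,,
\end{aligned}\\
\mf b_{\varrho,D}(a,M)=D^{-1}\big\{(1-a)\varrho\,(e^M-1)+a(1-\varrho)(e^{-M}-1)\big\}\,,
\end{gather*}
where the term $\mf b$ is omitted at a pinned end-point. Suppose that $u$ belongs to $C([a,b],\ms M)\cap L^2([a,b],\mc H^1)$ and that $u_t$ is admissible for a.e.\ $t$. Set
\[
J_H(u)=\<u_b,H_b\>-\<u_a,H_a\>-\int_a^b\big\{\<u_t,\partial_tH_t\>+\ms H(u_t,H_t)\big\}\,dt
\]
and $I_{[a,b]}(u)=\sup_HJ_H(u)$, the supremum being over admissible $H\in C^{1,2}([a,b]\times[0,1])$. All other paths have infinite cost. This is the rate function of \cite{FGLN,BEL} for $E=0$, $A,B>0$, and the one of \cite{BLM} for $A=B=0$. The paths of zero cost are the weak solutions of \eqref{hyd}.

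\smallskip\noindent{\bf The quasi-potential.} Let
\[
V(\gamma)=\inf\big\{I_{[0,T]}(u):T>0\,,\ u_0=\bar\rho\,,\ u_T=\gamma\big\}\,.
\]
To describe $V$, consider the increasing bijections of $\bb R$ given by
\[
\mf a_\varrho(y)=(1-\varrho)(1+e^y)-\varrho\,(1+e^{-y})\,,\qquad 0<\varrho<1\,,
\]
and put
\begin{gather*}
\ell_0(p)=\mf a_\alpha^{-1}\big(A(p-E)\big)\,,\qquad \ell_1(p)=\mf a_\beta^{-1}\big(B(E-p)\big)\,,\\
\chi(p)=p+\ell_0(p)-\ell_1(p)\,,\qquad \mf m(p)=p\,(p-E)\,.
\end{gather*}
As $\ell_0$ and $-\ell_1$ are non-decreasing, $\chi$ has a unique zero $p_*$. The system is in the \emph{fan}, \emph{critical} or \emph{shock} regime according as $\mf m(p_*)$ is positive, zero or negative. This is also the sign of the explicit number $\chi(0)\chi(E)$.

Outside the critical regime, let $\bb I$ be the connected component of $\{\mf m\ne0\}$ which contains $p_*$, and let
\[
\mc F=\big\{\varphi\in C^1([0,1]):\nabla\varphi(x)\in\bb I\ \ \forall x\,,\ \varphi(0)\in\ell_0(\bb I)\,,\ \varphi(1)\in\ell_1(\bb I)\big\}\,.
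\]
Define $\ms G$ on $\ms M\times\mc F$ by \eqref{G}, with
\begin{gather*}
W(p)=\frac1E\big\{p\log|p|-(p-E)\log|p-E|\big\}\,,\\
U_0'(y)=\frac1E\log\Big|1+\frac{AE}{\mf a_\alpha(y)}\Big|\,,\qquad
U_1'(y)=-\frac1E\log\Big|1-\frac{BE}{\mf a_\beta(y)}\Big|\,.
\end{gather*}
For $E=0$ these are understood as limits: $W(p)=1+\log|p|$, $U_0'=A/\mf a_\alpha$, $U_1'=B/\mf a_\beta$. The constants of integration are irrelevant, and $U_i=0$ at a pinned end-point. Set
\[
S_0(\gamma)=\sup_{\varphi\in\mc F}\ms G(\gamma,\varphi)\ \ \text{(fan)}\,,\qquad
S_0(\gamma)=\inf_{\varphi\in\mc F}\ms G(\gamma,\varphi)\ \ \text{(shock)}\,.
\]
In the critical regime, let $\mc F=\{\bar\varphi\}$ and $S_0(\gamma)=\ms G(\gamma,\bar\varphi)=\int\{\mf h(\gamma)+(1-\gamma)\bar\varphi\}\,dx$. In all cases,
\[
S(\gamma)=S^{A,B}(\gamma)=S_0(\gamma)-S_0(\bar\rho)\,,\qquad \Sigma(\gamma)=S(\gamma)-\int_0^1\mf h(\gamma)\,dx\,.
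\]
In the critical regime $S$ is thus the relative entropy with respect to $\bar\rho$.

The letter $F$ always stands for $e^\varphi/(1+e^\varphi)$. The Euler--Lagrange equation of $\ms G(\gamma,\cdot)$ is
\begin{gather}
\Delta\varphi=\mf m(\nabla\varphi)\,(\gamma+F-1)\quad\text{a.e.},\label{EL}\\
\varphi(0)=\ell_0(\nabla\varphi(0))\,,\qquad\varphi(1)=\ell_1(\nabla\varphi(1))\,,\label{BC}
\end{gather}
and its solutions are required to have a Lipschitz derivative.

\smallskip\noindent{\bf Main results.}

\begin{theorem}\label{t1}
For every $\gamma\in\ms M$, the extremum defining $S_0(\gamma)$ is attained, and every optimizer solves \eqref{EL}--\eqref{BC}. In the fan regime this problem has exactly one solution in $\mc F$. The functional $\Sigma$ is Lipschitz on $\ms M$, and it depends continuously on $(A,B)\in[0,\infty)^2$ for the uniform norm.
\end{theorem}

In particular, $S$ is bounded, lower semicontinuous on $\ms M$, and continuous for the $L^1$ norm.

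\begin{theorem}\label{t2}
For all $E\in\bb R$, $\alpha,\beta\in(0,1)$ and $A,B\ge0$, we have $V=S$ on $\ms M$.
\end{theorem}

\begin{remark}
Let $E=0$, $\alpha<\beta$ and $A,B>0$. Then $\bb I=(0,\infty)$ and, up to constants, $U_0=A\log(F-\alpha)$, $U_1=B\log(\beta-F)$. Written in the variable $F$, Theorem \ref{t2} is the main result of \cite{BEL}. For $A=B=0$ it gives back the formulas of \cite{BGL,B11}.
\end{remark}

We turn to the steady state. Let $z(A,B)=(A,1,B)/(1+A+B)$. This point of a triangle records the shares of the left contact, the bulk and the right contact in the total resistance.

\begin{theorem}\label{t3}
We have
\[
\lim_{N\to\infty}\ \sup_{A,B>0}\ \max_\eta\ \Big|\frac1N\log\mu^{A,B}_N(\eta)+S^{A,B}(\gamma_\eta)\Big|=0\,.
\]
Moreover, $\|S^{A,B}-S^{A',B'}\|_\infty\le C\,|z(A,B)-z(A',B')|^{1/2}$, where $C=C(E,\alpha,\beta)$.
\end{theorem}

\begin{corollary}\label{c4}
Let $A_N,B_N>0$ be any sequences such that $z(A_N,B_N)$ converges. Then $S^{A_N,B_N}$ converges uniformly. Under $\mu_N^{A_N,B_N}$, the profile $\gamma_\eta$ satisfies a large deviations principle with speed $N$ and with this limit as rate function. If $(A_N,B_N)\to(A,B)\in[0,\infty)^2$, the rate function is $S^{A,B}=V$.
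\end{corollary}

To state the last result, let $\kappa$ be the infimum of
\[
\|\nabla\xi\|_2^2+2\sqrt{\sigma(\alpha)}\,A^{-1}\xi(0)^2+2\sqrt{\sigma(\beta)}\,B^{-1}\xi(1)^2
\]
over the admissible fields $\xi$ with $\|\xi\|_2=1$. The terms at pinned end-points are omitted.

\begin{theorem}\label{t5}
{\rm (a)} In the fan and critical regimes, $V$ is strictly convex. In these regimes, and in the shock regime if $E^2\le16\kappa$, the optimizer is unique for each $\gamma$, and $\Sigma$ is differentiable along every segment of $\ms M$.

{\rm (b)} Assume that $A+B>0$. For all $\alpha$, $\beta$ there exists $E_1$ such that, if $|E|\ge E_1$, the system is in the shock regime and the following holds. There is an affine profile $\gamma$, with values in $(0,1)$, for which $\ms G(\gamma,\cdot)$ has at least two minimizers. The left derivative of $t\mapsto V(\gamma+t)$ at $0$ is strictly larger than its right derivative.
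\end{theorem}

\begin{remark}
In strong contact, the shock regime requires $E(\beta-\alpha)>0$. By {\rm (b)}, a single weak contact produces a phase transition for both signs of the field, even if $\alpha=\beta$. We do not determine the exact field at which the transition appears, nor the size of the error in Theorem \ref{t3}.
\end{remark}

Section \ref{s3} outlines the proof of Theorem \ref{t2}, and Section \ref{s4} collects the properties of the rate function. Theorems \ref{t1}, \ref{t2}, \ref{t3} and \ref{t5} are proved in Sections \ref{s5}, \ref{s6}, \ref{s7} and \ref{s8}, in this order. The appendix contains what we need about equation \eqref{hyd}.

\section{Sketch of the proof of Theorem \ref{t2}}\label{s3}

We look for a solution of the Hamilton--Jacobi equation $\ms H(\gamma,\delta S/\delta\gamma)=0$ in the form $\delta S/\delta\gamma=\mf h'(\gamma)-\varphi$. In these variables the boundary terms of $\ms H$ are linear in $\gamma-F$. They cancel when $F$ satisfies the boundary conditions of \eqref{hyd}, and these conditions are precisely \eqref{BC}. The bulk term vanishes under \eqref{EL}.

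The potentials are chosen so that
\begin{equation}\label{WU}
W''(p)=-1/\mf m(p)\,,\qquad U_0'(\ell_0(p))=W'(p)\,,\qquad U_1'(\ell_1(p))=-W'(p)\,,
\end{equation}
the last two identities referring to end-points which are not pinned. This makes \eqref{BC} the natural boundary condition for $\ms G(\gamma,\cdot)$. Differentiating $S$ along a path then gives $V\ge S$. The argument does not require the optimizer to be unique, and so it applies in the shock regime.

For the converse, let $F$ evolve by \eqref{hyd}, starting from an optimizer, and define $v_t$ as the profile $\gamma$ for which $\varphi_t$ solves \eqref{EL}. The time reversal of $v$ goes from $\bar\rho$ to $v_0$ at cost $S(v_0)$. One has to show that $\nabla\varphi$ stays in $\bb I$ and that $v$ stays in $(0,1)$. A Hopf--Cole transformation turns \eqref{hyd} into a self-adjoint linear problem with dynamical boundary conditions. This provides a dense family of solutions which are smooth up to time $0$, and to these the maximum principle applies.

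\section{The dynamical rate function}\label{s4}

The cost is additive:
\begin{equation}\label{add}
I_{[a,c]}(u)=I_{[a,b]}(u)+I_{[b,c]}(u)\,,\qquad a<b<c\,.
\end{equation}
One inequality follows by restricting test functions. For the other, multiply test functions on $[a,b]$ and $[b,c]$ by cut-offs vanishing near $b$, and use the continuity of $u$ in $\ms M$.

Call a path \emph{tame} if it belongs to $C^\infty([a,b],\mc H^1)$, is admissible at all times, and is bounded away from $0$ and $1$. For such a path let
\[
L(t)=\sup_H\big\{\<\partial_tu_t,H\>-\ms H(u_t,H)\big\}\,,
\]
the supremum being over the admissible fields in $\mc H^1$.

\begin{lemma}\label{tame}
{\rm (a)} If $u$ is tame, then $I_{[a,b]}(u)=\int_a^bL(t)\,dt$.

{\rm (b)} Let $I_{[a,b]}(u)<\infty$. There are paths $u^n$ such that $u^n_t\to u_t$ in $\mc H^1$ for a.e.\ $t$ and, whenever $a<s<t<b$, $u^n$ is tame on $[s,t]$ for large $n$ and $\limsup_nI_{[s,t]}(u^n)\le I_{[a,b]}(u)$.
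\end{lemma}

\begin{proof}
(a) An integration by parts in time gives $I\le\int L$. Conversely, let $(H^k)$ be a dense sequence of smooth admissible fields which contains $0$. The functions $l_k(t)=\<\partial_tu_t,H^k\>-\ms H(u_t,H^k)$ are continuous, and $L_n=\max_{k\le n}l_k$ increases to $L$. Given $\delta>0$, take a smooth partition of unity $(\zeta_k)_{k\le n}$ with $l_k\ge L_n-\delta$ on the support of $\zeta_k$. Since $\ms H$ is convex in the field, $H_t=\sum_k\zeta_k(t)H^k$ satisfies $J_H(u)\ge\int(L_n-\delta)\,dt$. Let $\delta\to0$ and $n\to\infty$.

(b) Let $\iota_\eps$ be a smooth probability density supported in $[-\eps,\eps]$, and put
\[
u_t^\eps=(1-\eps)\int\iota_\eps(r)\,u_{t+r}\,dr+\eps\bar\rho\,.
\]
These paths are tame, and along a sequence $\eps\to0$ they converge to $u_t$ in $\mc H^1$ for a.e.\ $t$. We have $(\nabla H)^2+E\nabla H=(\nabla H+E/2)^2-E^2/4$, the function $\sigma$ is concave, and $\mf b$ is affine in the density. Hence $J_H(u)-(E^2/4)\iint\sigma(u)$ is convex in $u$. The double integral is continuous in $L^1$. Therefore, on $[s,t]$,
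\[
J_H(u^\eps)\le\sup_{|r|\le\eps}I_{[s+r,t+r]}(u)+\eps I_{[s,t]}(\bar\rho)+o(1)\,,
\]
with an error which does not depend on $H$. Conclude by \eqref{add} and $I_{[s,t]}(\bar\rho)=0$.
\end{proof}

\begin{lemma}\label{HJ}
Let $\gamma\in\mc H^1$ be an admissible density with values in $(0,1)$. Let $\varphi$ have a Lipschitz derivative and satisfy \eqref{BC}. Then $P=\mf h'(\gamma)-\varphi$ is admissible and
\[
\ms H(\gamma,P)=\big\<\gamma-F\,,\ \Delta\varphi-\mf m(\nabla\varphi)(\gamma+F-1)\big\>\,.
\]
\end{lemma}

\begin{proof}
Let $r=\gamma-F$. As $\mf a_\varrho$ vanishes at $\mf h'(\varrho)$, both $r$ and $P$ vanish at a pinned end-point. We have $\nabla F=\sigma(F)\nabla\varphi$ and $\sigma(\gamma)-\sigma(F)=r(1-\gamma-F)$. Thus the bulk integrand of $\ms H(\gamma,P)$ is
\[
(E-\nabla\varphi)\big(\nabla\gamma-\sigma(\gamma)\nabla\varphi\big)=(E-\nabla\varphi)\nabla r-r\,\mf m(\nabla\varphi)(\gamma+F-1)\,.
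\]
Since $e^P=\gamma e^{-\varphi}/(1-\gamma)$, we get $\mf b_{\varrho,D}(\gamma,P)=-D^{-1}r\,\mf a_\varrho(\varphi)$. By \eqref{BC}, the boundary terms of $\ms H$ add up to $-[(E-\nabla\varphi)r]_0^1$. They cancel when $(E-\nabla\varphi)\nabla r$ is integrated by parts.
\end{proof}

\begin{lemma}\label{comp}
There is a constant $C$ such that, for all paths of finite cost,
\begin{equation}\label{en}
\int_0^T\!\!\int_0^1\frac{(\nabla u)^2}{\sigma(u)}\,dx\,dt\le C\,\{1+T+I_{[0,T]}(u)\}\,.
\end{equation}
Every sequence $u^n$ of bounded cost has a subsequence converging in $C([0,T],\ms M)$ and in $L^2([0,T],C([0,1]))$. The limit $u$ satisfies $I_{[0,T]}(u)\le\liminf I_{[0,T]}(u^n)$, the lower limit being taken along this subsequence.
\end{lemma}

\begin{proof}
Let $u$ be tame and $P=\mf h'(u)-\bar\varphi$. By Lemmata \ref{stat} and \ref{HJ}, $|\ms H(u,P)|\le C$. By the convexity of $\mf b$ in its second variable,
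\[
\ms H(u,P/2)\le\tfrac12\ms H(u,P)-\tfrac14\<\sigma(u),(\nabla P)^2\>\le C-\frac18\int_0^1\frac{(\nabla u)^2}{\sigma(u)}\,dx\,.
\]
Also, $\<\partial_tu,P\>$ is the time derivative of the bounded quantity $\int\{\mf h(u)-u\bar\varphi\}\,dx$. Using $P/2$ in Lemma \ref{tame}(a) gives \eqref{en}. The general case follows from Lemma \ref{tame}(b) and Fatou's lemma.

For $G\in C_c^\infty((0,1))$ and $\lambda\in\bb R$, the test function $\lambda G$ gives
\[
\lambda\<u_t-u_s,G\>\le I_{[0,T]}(u)+C(\lambda,G)|t-s|\,.
\]
Hence a sequence of bounded cost is equicontinuous in $\ms M$, and a subsequence converges in $C([0,T],\ms M)$. By \eqref{en}, it converges weakly in $L^2([0,T],\mc H^1)$. Comparing a function with its averages over intervals of length $\delta\le 1$ gives
\[
\|\gamma-\gamma'\|_\infty\le\sqrt\delta\,\|\nabla(\gamma-\gamma')\|_2+2\delta^{-1}d(\gamma,\gamma')\,,
\]
so it also converges in $L^2([0,T],C([0,1]))$. The limit is therefore admissible, and $J_H(u^n)\to J_H(u)$ for every $H$.
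\end{proof}

\section{The Euler--Lagrange equation for $S$}\label{s5}

The exchange of particles and holes sends $(\gamma,\varphi,E,\alpha,\beta,p_*)$ to $(1-\gamma,-\varphi,-E,1-\alpha,1-\beta,-p_*)$ and preserves $\ms G$. Outside the critical regime we may thus assume that $p_*>0$.

In the fan regime, $\bb I=(\max\{E,0\},\infty)$. The inverse of $W'$ is then the decreasing function $Q(\theta)=E/(1-e^{-E\theta})$, $\theta>0$, read as $1/\theta$ if $E=0$. In the shock regime, $\bb I=(0,E)$ and the inverse is the increasing function $Q(\theta)=E/(1+e^{-E\theta})$, $\theta\in\bb R$. Let $\mc L$ be the set of $1$-Lipschitz functions on $[0,1]$ which vanish at $0$. It is convex and compact for the uniform norm.

\begin{lemma}\label{T}
For each $G\in\mc L$ there is a unique $\psi=\mc TG\in\mc F$ which satisfies \eqref{BC} and for which $W'(\nabla\psi)-G$ is constant. The map $\mc T:\mc L\to C^1([0,1])$ is continuous. It is jointly continuous in $(G,A,B)$ as long as the regime is not critical.
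\end{lemma}

\begin{proof}
We must have $\nabla\psi=Q(c+G)$ and $\psi(0)=\ell_0(Q(c))$, where $c$ is a zero of
\[
\Psi(c)=\ell_0(Q(c))+\int_0^1Q(c+G)\,dx-\ell_1\big(Q(c+G(1))\big)\,.
\]
This function is continuous and strictly monotone. In the shock regime its limits at $\mp\infty$ are $\chi(0)<0$ and $\chi(E)>0$.

In the fan regime it is defined for $c>-\min G$ and tends to $\chi(\max\{E,0\})<0$ as $c\to\infty$. As $c\downarrow-\min G$, the integral diverges, because $Q(\theta)\ge\theta^{-1}-|E|$ and $G$ is Lipschitz. The other two terms add up to at least $\chi(0)$. So $\Psi\to+\infty$.

In both cases there is a unique zero. As $\Psi$ is strictly monotone in $c$ and jointly continuous, this zero is continuous in $(G,A,B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
In the critical regime, $\bar\varphi$ solves \eqref{EL}--\eqref{BC} for every $\gamma$ by Lemma \ref{stat}. Consider the other regimes, and let
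\[
G_\varphi(x)=\int_0^x(1-\gamma-F)\,dy\,.
\]
This function belongs to $\mc L$. By \eqref{WU}, $\varphi\in\mc F$ solves \eqref{EL}--\eqref{BC} if and only if $\varphi=\mc TG_\varphi$. Again by \eqref{WU}, and an integration by parts, the first variation of
\[
\Gamma_G(\varphi)=\int_0^1\{\varphi\,\nabla G+W(\nabla\varphi)\}\,dx+U_0(\varphi(0))+U_1(\varphi(1))
\]
vanishes at $\mc TG$ in all admissible directions. So does the first variation of $\ms G(\gamma,\cdot)$ at a solution of \eqref{EL}--\eqref{BC}. Finally, at the end-points which are not pinned,
\begin{equation}\label{U2}
U_0''(\ell_0(p))=W''(p)/\ell_0'(p)\,,\qquad U_1''(\ell_1(p))=-W''(p)/\ell_1'(p)\,,
\end{equation}
and these have the sign of $W''$.

\smallskip\noindent{\it The fan regime.} By Schauder's theorem, the map $G\mapsto G_{\mc TG}$ has a fixed point in $\mc L$. This yields a solution of \eqref{EL}--\eqref{BC}. Since $W''<0$, the functional $\ms G(\gamma,\cdot)$ is strictly concave on the convex set $\mc F$. Any solution is therefore its unique maximizer.

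\smallskip\noindent{\it The shock regime.} Let $\overline{\mc F}$ be the set of Lipschitz functions with $0\le\nabla\varphi\le E$ and $\varphi(i)\in\ell_i([0,E])$, $i=0,1$. It is compact for the uniform norm. The derivatives of $W$, $U_0$, $U_1$ have only logarithmic singularities, so these functions extend to continuous convex functions on the closed intervals. Hence $\ms G(\gamma,\cdot)$ is lower semicontinuous on $\overline{\mc F}$, and it has a minimizer there.

Let $\varphi$ be any minimizer. The concave function $-\log(1+e^y)$ lies below its tangents. Thus, up to an additive constant, $\Gamma_{G_\varphi}$ dominates $\ms G(\gamma,\cdot)$ and agrees with it at $\varphi$. It follows that $\varphi$ minimizes $\Gamma_{G_\varphi}$ on $\overline{\mc F}$. This functional is strictly convex and its first variation vanishes at $\mc TG_\varphi$. Therefore $\varphi=\mc TG_\varphi$, so $\varphi$ lies in $\mc F$ and solves \eqref{EL}--\eqref{BC}.

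\smallskip\noindent{\it Continuity.} All optimizers lie in $\mc K=\mc T\mc L$, which is compact in $C^1$. So $\Sigma$ is a maximum or a minimum of affine functionals with slopes $-\varphi$, $\varphi\in\mc K$, and it is Lipschitz for $d$.

Let $(A_n,B_n)\to(A,B)$. Then $p_*^n\to p_*$, and $\bar\rho^n\to\bar\rho$ uniformly by the construction in Lemma \ref{stat}. Suppose first that the limit is not critical. Normalize the potentials by
\[
U_0(\ell_0(p))=\int_{p_*}^pW'\ell_0'\,dr\,,\qquad U_1(\ell_1(p))=-\int_{p_*}^pW'\ell_1'\,dr\,,
\]
which is correct also at pinned end-points. Then $\ms G(\gamma,\mc TG)-\int\mf h(\gamma)$ is jointly continuous in $(\gamma,G,A,B)$. By compactness, $\Sigma^n\to\Sigma$ uniformly.

Suppose now that $\mf m(p_*)=0$, and let $\varphi^n_\gamma$ be an optimizer for $\gamma$ with parameters $(A_n,B_n)$. By \eqref{EL}, $|\Delta\varphi_\gamma^n|\le|\mf m(\nabla\varphi_\gamma^n)|$. By Lemma \ref{stat}(a), $\nabla\varphi^n_\gamma$ takes the value $p_*^n$. Gronwall's inequality and \eqref{BC} show that $\varphi^n_\gamma\to\bar\varphi$, uniformly in $x$ and $\gamma$. Now $\Sigma^n(\gamma)-\Sigma^n(\bar\rho^n)$ lies between $-\<\gamma-\bar\rho^n,\varphi_\gamma^n\>$ and $-\<\gamma-\bar\rho^n,\varphi^n_{\bar\rho^n}\>$, and $\Sigma^n(\bar\rho^n)=-\int\mf h(\bar\rho^n)$. Hence $\Sigma^n\to\Sigma$ uniformly.
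\end{proof}

\section{The quasi-potential}\label{s6}

\subsection{Lower bound for the quasi-potential}

\begin{lemma}\label{low}
If $I_{[a,b]}(u)<\infty$, then $S(u_b)\le S(u_s)+I_{[a,b]}(u)$ for a.e.\ $s\in(a,b)$. In particular, $V\ge S$.
\end{lemma}

\begin{proof}
Assume first that $u$ is tame, so that $t\mapsto S_0(u_t)$ is Lipschitz. Let $t$ be an interior point of differentiability, $\varphi$ an optimizer for $u_t$, and $P=\mf h'(u_t)-\varphi$. The function $r\mapsto S_0(u_r)-\ms G(u_r,\varphi)$ has constant sign and vanishes at $t$. Hence its derivative at $t$ is zero. By Theorem \ref{t1} and Lemma \ref{HJ}, $\ms H(u_t,P)=0$, and so
\[
\frac d{dt}S_0(u_t)=\<\partial_tu_t,P\>-\ms H(u_t,P)\le L(t)\,.
\]
By Lemma \ref{tame}(a), the increment of $S$ along a tame path is at most its cost.

For a general path, Lemma \ref{tame}(b) and the $L^1$ continuity of $S$ give $S(u_t)\le S(u_s)+I_{[a,b]}(u)$ for a.e.\ $s<t$. Let $t\uparrow b$ and use the lower semicontinuity of $S$.

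Finally, a path on $[0,T]$ which starts from $\bar\rho$ can be extended by $\bar\rho$ to $[-1,0]$ at no cost. Taking $s<0$ yields $V\ge S$.
\end{proof}

\subsection{Upper bound, the adjoint hydrodynamic equation}

An \emph{adjoint solution} is a pair $(v,\varphi)$ of smooth functions on $[0,\infty)\times[0,1]$ such that $0<v<1$, each $\varphi_t$ belongs to $\mc F$ and solves \eqref{EL}--\eqref{BC} with $\gamma=v_t$, and
\begin{equation}\label{adj}
\left\{
\begin{aligned}
&\partial_tv=\nabla k\,,\qquad k=\nabla v+\sigma(v)(E-2\nabla\varphi)\,,\\
&Ak=\alpha ve^{-\varphi}-(1-\alpha)(1-v)e^\varphi\quad\text{at }x=0\,,\\
&{-Bk}=\beta ve^{-\varphi}-(1-\beta)(1-v)e^\varphi\quad\text{at }x=1\,.
\end{aligned}\right.
\end{equation}
At a pinned end-point, the boundary condition says that $v$ takes the value of the reservoir.

\begin{lemma}\label{cost}
If $(v,\varphi)$ is an adjoint solution, the path $u_t=v_{T-t}$ satisfies
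\[
I_{[0,T]}(u)=\ms G(v_0,\varphi_0)-\ms G(v_T,\varphi_T)\,.
\]
\end{lemma}

\begin{proof}
The path $u$ is tame. Let $P=\mf h'(u_t)-\varphi_{T-t}$, and evaluate $k$ at time $T-t$. Then $k=\sigma(u_t)(E+2\nabla P)-\nabla u_t$. At the end-points which are not pinned, \eqref{adj} says that $k(0)$ and $-k(1)$ are the derivatives of $\mf b_{\alpha,A}$ and $\mf b_{\beta,B}$ in their second variable, at $(u_t,P)$. Hence, for admissible $H$,
\[
\<\partial_tu_t,H\>=\<k,\nabla H\>+k(0)H(0)-k(1)H(1)=\frac d{d\lambda}\ms H(u_t,P+\lambda H)\Big|_{\lambda=0}\,.
\]
By convexity, the supremum defining $L(t)$ is attained at $P$. By Lemma \ref{HJ}, $L(t)=\<\partial_tu_t,P\>$. This is the time derivative of $\ms G(u_t,\varphi_{T-t})$, because $\varphi_{T-t}$ is a critical point of $\ms G(u_t,\cdot)$, or does not depend on time in the critical regime.
\end{proof}

Let $\ms M_0$ be the set of smooth profiles with values in $(0,1)$ which coincide with $\bar\rho$ near the end-points. It is dense in $\ms M$ for the $L^1$ norm.

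\begin{proposition}\label{fam}
There is a family of adjoint solutions with the following properties.
\begin{itemize}
\item[(a)] $(v_t,\varphi_t)\to(\bar\rho,\bar\varphi)$ in $C^1\times C^1$ as $t\to\infty$, uniformly over the family.
\item[(b)] For each $\gamma\in\ms M_0$, the family contains a sequence with $v_0^n\to\gamma$ uniformly and $\ms G(v_0^n,\varphi_0^n)\to S_0(\gamma)$.
\end{itemize}
\end{proposition}

\begin{proof}
We use the identity, valid for all $v$ and $\varphi$,
\begin{equation}\label{id}
\varrho-F+\mf a_\varrho'(\varphi)(v-F)=\varrho ve^{-\varphi}-(1-\varrho)(1-v)e^\varphi\,.
\end{equation}

Suppose first that the regime is not critical. Let $F$ be a regular solution of \eqref{hyd}, as defined in the appendix, and let $j$ be its current. Assume that $\varphi=\mf h'(F)$ satisfies $\varphi_0\in\mc F$. By \eqref{jphi} and Lemma \ref{reg}(b), $\varphi_t$ belongs to $\mc F$ and satisfies \eqref{BC} for all $t$. Write $\mf m=\mf m(\nabla\varphi)$, $\theta=W'(\nabla\varphi)$, and define
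\begin{equation}\label{v}
v=1-F+\Delta\varphi/\mf m=1-F-\nabla\theta\,,\qquad r=v-F\,.
\end{equation}
Thus \eqref{EL} holds with $\gamma=v_t$. The family consists of the pairs so obtained for which $0<v_0<1$.

\smallskip\noindent{\it Claim 1: $v$ solves \eqref{adj}.} By \eqref{jphi}, $\partial_t\varphi=\mf m\,r$. Since $\nabla\mf m/\mf m=(2\nabla\varphi-E)(v+F-1)$,
\[
\partial_t\theta=-\nabla(\mf m\,r)/\mf m=-\nabla r+(2\nabla\varphi-E)\{\sigma(v)-\sigma(F)\}\,.
\]
As $j=\sigma(F)(E-\nabla\varphi)$, this gives $j-\partial_t\theta=k$. By \eqref{v}, $\partial_tv=\nabla j-\nabla\partial_t\theta=\nabla k$.

At $x=0$ we have $A(\nabla\varphi-E)=\mf a_\alpha(\varphi)$. Differentiating in time gives $-A\,\partial_t\theta=\mf a_\alpha'(\varphi)\,r$. Hence $Ak=\alpha-F+\mf a'_\alpha(\varphi)\,r$, which by \eqref{id} is the required condition. At $x=1$ one finds in the same way $-Bk=\beta-F+\mf a'_\beta(\varphi)\,r$.

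\smallskip\noindent{\it Claim 2: $0<v<1$.} As $\sigma(v)=v(1-v)$, both $v$ and $1-v$ solve linear equations to which the maximum principle (MP) of the appendix applies. If $v(t,0)=0$, then \eqref{adj} gives $A\nabla v(t,0)<0$. If $v(t,0)=1$, it gives $A\nabla v(t,0)>0$. Both are incompatible with (MP). The other end-point is symmetric.

\smallskip
Property (a) follows from \eqref{v} and Lemma \ref{relax} with $n=3$. Here we use that $\bar\varphi\in\mc F$ and that $\bar\varphi$ solves \eqref{EL} for $\gamma=\bar\rho$.

For (b), let $\varphi$ be an optimizer for $\gamma\in\ms M_0$. By \eqref{EL} it is smooth, and by \eqref{jphi} the current of $F$ satisfies $-\nabla j=\sigma(F)\,\mf m\,(\gamma-F)$. This vanishes at the pinned end-points. Lemma \ref{reg}(a) provides regular solutions with $F_0^n\to F$ in $C^2$. Then $\varphi^n_0\in\mc F$ for large $n$, $v^n_0\to\gamma$ uniformly, and $\ms G(v_0^n,\varphi^n_0)\to\ms G(\gamma,\varphi)$.

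In the critical regime, take $\varphi_t=\bar\varphi$, so that $\nabla\varphi=p_*$. Then \eqref{adj} is equation \eqref{hyd}, with current $-k$ and parameters
\[
E^*=2p_*-E\,,\qquad A^*=\frac A{\mf a_\alpha'(\bar\varphi(0))}\,,\qquad\alpha^*=\frac{(1-\alpha)e^{\bar\varphi(0)}}{\mf a_\alpha'(\bar\varphi(0))}\in(0,1)\,,
\]
and similarly for $B^*$, $\beta^*$. For $v=\bar\rho$, the function $k$ is the constant current of $\bar\rho$. So, by \eqref{id}, $\bar\rho$ is the stationary profile of this equation as well. Let $v$ range over its regular solutions. Properties (a) and (b) follow from Lemmata \ref{relax} and \ref{reg}(a), the latter applied to $\gamma$ itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Fix a small $\eps>0$. By Proposition \ref{fam}(a), there is $T$ such that
\[
\|v_T-\bar\rho\|_{C^1}\le\eps\,,\qquad|\ms G(v_T,\varphi_T)-\ms G(\bar\rho,\bar\varphi)|\le\eps
\]
for the whole family.

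The segment $u_t=\bar\rho+t(v_T-\bar\rho)$, $0\le t\le1$, has cost at most $C\eps^2$. Indeed, the linear part of $\ms H(u_t,H)$ in $H$ vanishes at $\bar\rho$. So it is bounded by $C\eps\|H\|_{\mc H^1}$, and so is $\<\partial_tu_t,H\>$. The rest of $\ms H(u_t,H)$ is at least $c\{\|\nabla H\|_2^2+H(0)^2+H(1)^2\}\ge c'\|H\|^2_{\mc H^1}$, because $e^{\pm M}-1\mp M$ are non-negative and their sum is at least $M^2$.

Follow this segment and then the time reversal of $v$. By Lemma \ref{cost}, we reach $v_0$ in time $T+1$ at a cost of at most $\ms G(v_0,\varphi_0)-\ms G(\bar\rho,\bar\varphi)+C\eps$. Since $T$ does not depend on $v$, Lemma \ref{comp} and Proposition \ref{fam}(b) give, for each $\gamma\in\ms M_0$, a path from $\bar\rho$ to $\gamma$ in time $T+1$ of cost at most
\[
S_0(\gamma)-\ms G(\bar\rho,\bar\varphi)+C\eps\,.
\]
By Lemma \ref{comp} and the $L^1$ continuity of $S_0$, the same holds for every $\gamma\in\ms M$. Thus $V\le S_0-\ms G(\bar\rho,\bar\varphi)$.

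It remains to check that $\ms G(\bar\rho,\bar\varphi)=S_0(\bar\rho)$. In the critical regime this is the definition. In the fan regime it holds because $\bar\varphi$ solves \eqref{EL}--\eqref{BC} for $\gamma=\bar\rho$. In the shock regime,
\[
0\le V(\bar\rho)\le S_0(\bar\rho)-\ms G(\bar\rho,\bar\varphi)\le0\,.
\]
Hence $V\le S$, and Lemma \ref{low} completes the proof.
\end{proof}

\section{The steady state}\label{s7}

\subsection{Two comparison estimates}

Divide all rates by $N^2e^{E/2N}$. Particles then jump to the right at rate $1$ and to the left at rate $q=e^{-E/N}$. The boundary rates become $\alpha/\tau_0$, $(1-\alpha)/\tau_0$, $\beta/\tau_1$ and $(1-\beta)/\tau_1$, where $(\tau_0,\tau_1)=Ne^{E/2N}(A,B)$. For $0\le n<N$, let $\nu_n$ be the stationary state on $n$ sites with these rates. Thus $\nu_{N-1}=\mu_N$, and $\nu_0$ is the unit mass on the empty word. Let $c_n$ be the stationary current. For all words $\xi$, $\xi'$ of the appropriate lengths,
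\begin{equation}\label{MA}
\begin{aligned}
\alpha\,\nu_n(0\xi)-(1-\alpha)\,\nu_n(1\xi)&=\tau_0\,c_n\,\nu_{n-1}(\xi)\,,\\
\nu_n(\xi10\xi')-q\,\nu_n(\xi01\xi')&=c_n\{\nu_{n-1}(\xi0\xi')+\nu_{n-1}(\xi1\xi')\}\,,\\
(1-\beta)\,\nu_n(\xi1)-\beta\,\nu_n(\xi0)&=\tau_1\,c_n\,\nu_{n-1}(\xi)\,.
\end{aligned}
\end{equation}
These are the relations of the matrix ansatz \cite{DEHP}; recursions of this kind go back to \cite{L}. The representation of \cite{USW} establishes them on an open set of rates. Both sides are rational functions of the rates, so they hold for all positive rates.

We solve \eqref{MA} for $\nu_n$ with positive coefficients. A positive expansion of the stationary weights is also given by the tableaux of \cite{CW}, which we do not need.

\begin{lemma}\label{cmp}
There is a constant $C=C(E,\alpha,\beta)$ such that, for all $N$, all $A,B,A',B'>0$ and all configurations $\eta$, $\eta'$,
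\begin{align}
|\log\mu_N(\eta)-\log\mu_N(\eta')|&\le CN\,d(\gamma_\eta,\gamma_{\eta'})\,,\label{lip}\\
|\log\mu_N^{A,B}(\eta)-\log\mu_N^{A',B'}(\eta)|&\le C\big\{1+N\,|z(A,B)-z(A',B')|^{1/2}\big\}\,.\label{res}
\end{align}
\end{lemma}

\begin{proof}
Number the bonds of the system with $n$ sites from $0$ to $n$, the two extreme ones being the contacts. Put
\[
\varrho_0=\frac{1-\alpha}\alpha\,,\quad\varrho_n=\frac\beta{1-\beta}\,,\quad t_0=\tau_0\,,\quad t_n=\tau_1\,,
\]
and $\varrho_i=q$, $t_i=1$ for $0<i<n$. Then $\sum_i|\log\varrho_i|\le K:=|E|+|\mf h'(\alpha)|+|\mf h'(\beta)|$. If $\eta'$ is obtained from $\eta$ by moving a particle to the right across bond $i$, then \eqref{MA} reads
\begin{equation}\label{step}
\nu_n(\eta)-\varrho_i\,\nu_n(\eta')=c_n\,t_i\,X\,.
\end{equation}
Here $X>0$ is a sum of one or two values of $\nu_{n-1}$, multiplied by $1$, $1/\alpha$ or $1/(1-\beta)$.

A height function of $\eta$ is a vector $h\in\bb Z^{\{0,\dots,n\}}$ with $h_{i-1}-h_i=\eta_i$. The move above raises $h_i$ by one. If $h\le h'$ are height functions, $h'$ can be reached from $h$ by such moves. To see this, among the indices with $h_i<h_i'$ choose one which minimizes $h_i+i/2$. Then $\eta_i=1$ if $i>0$, since otherwise $i-1$ would be a better choice. Likewise $\eta_{i+1}=0$ if $i<n$. So $h_i$ can be raised.

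By \eqref{step}, the function
\[
\Phi(h)=\log\nu_n(\eta)+\sum_ih_i\log\varrho_i
\]
changes at every move in the direction of $-c_n$. It is therefore monotone in $h$. Moreover, $|\Phi(h+1)-\Phi(h)|\le K$. If $|h-h'|\le l$, then $h-l\le h'\le h+l$, whence $|\Phi(h)-\Phi(h')|\le lK$. It follows that
\begin{equation}\label{lipn}
|\log\nu_n(\eta)-\log\nu_n(\eta')|\le2K\max_i\Big|\sum_{x\le i}(\eta_x-\eta_x')\Big|\,,
\end{equation}
which proves \eqref{lip}.

We turn to \eqref{res}. By continuity in $\beta$, we may assume that $\prod_i\varrho_i\ne1$ for every $n<N$. For each $\eta$, fix a sequence of moves leading from $h$ to $h+1$. It crosses each bond exactly once and returns to $\eta$. Iterating \eqref{step} along it gives
\[
\Big(1-\prod_i\varrho_i\Big)\nu_n(\eta)=c_n\sum_{i=0}^nt_i\,(T_i\nu_{n-1})(\eta)\,.
\]
In this formula $T_i\nu_{n-1}$ is the term $X$ of the move across bond $i$, multiplied by the factors $\varrho$ of the earlier moves. Their product lies in $[e^{-K},e^K]$. The operators $T_i$ are linear, preserve positivity, and do not depend on $\tau_0$, $\tau_1$.

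The partial sums of each word appearing in $(T_i\nu_{n-1})(\eta)$ differ by at most $2$ from those of $\eta_1\cdots\eta_{n-1}$. By \eqref{lipn},
\begin{equation}\label{har}
T_i\nu_{n-1}\le C\,T_l\nu_{n-1}\qquad\text{for all }0\le i,l\le n\,.
\end{equation}

Let $\omega_n$ be the probability vector proportional to $(t_0,\dots,t_n)$. Define $f_0=1$ and $f_n=\sum_i\omega_n(i)\,T_if_{n-1}$, so that $f_n$ is a positive multiple of $\nu_n$. Use primes for the resistances $A'$, $B'$, and let $\delta_n=\|\omega_n-\omega_n'\|_1$. By \eqref{har},
\[
\sum_i\omega_n'(i)\,T_if_{n-1}\le(1+C\delta_n)\,f_n\,.
\]
By positivity and induction, $f_n'\le f_n\prod_{l\le n}(1+C\delta_l)$. The same bound holds with $f$ and $f'$ exchanged. After normalization, the left-hand side of \eqref{res} is thus at most $2C\sum_{n<N}\delta_n$.

Finally, $\delta_n$ is the $\ell^1$ distance between the normalizations of $(A,s,B)$ and $(A',s,B')$, where $s=(n-1)e^{-E/2N}/N$. With $\delta=|z(A,B)-z(A',B')|$, it is at most $\min\{2,C\delta N/(n-1)\}$. Split the sum at $n-1=N\sqrt\delta$ to obtain \eqref{res}.
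\end{proof}

\subsection{From dynamical to static large deviations}

In this subsection $A,B>0$ are fixed. We use two known facts about the process with $E=0$.

The first is the main theorem of \cite{FGLN}. If $\gamma_{\eta^N}\to\gamma$, the trajectory of the empirical measure started from $\eta^N$ satisfies a large deviations principle with speed $N$. Its good rate function is $I_{[0,T]}$, restricted to the paths with $u_0=\gamma$. (It is stated there for $\alpha\le\beta$; the other case follows by reflection.)

The second is the super-exponential replacement estimate on which that theorem rests; see \cite{KOV}, \cite[Chapter 10]{KL} and \cite{FGLN}. Let $\pi^\eps(x)$ be the average of the configuration over a block of macroscopic length $\eps$ at $x$. In integrals over $[0,T]$, replace
\[
\eta_1\,,\quad\eta_{N-1}\,,\quad\frac1N\sum_i(\eta_i-\eta_{i+1})^2\qquad\text{by}\qquad\pi^\eps(0)\,,\quad\pi^\eps(1)\,,\quad2\int\sigma(\pi^\eps)\,dx\,.
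\]
For each $\delta>0$, the probability $p_{N,\eps}$ of an error larger than $\delta$ satisfies $\lim_{\eps\to0}\limsup_NN^{-1}\log p_{N,\eps}=-\infty$. The reservoirs play no role in this estimate. Their generator has norm $O(N)$ in $L^2$ of the uniform measure, so they only add a constant to the Feynman--Kac bound.

\begin{lemma}\label{dyn}
Let $E\in\bb R$, $T>0$ and $f\in C(\ms M)$. If $\gamma_{\eta^N}\to\gamma$, then
\[
\frac1N\log\bb E_{\eta^N}\big[e^{Nf(\gamma_{\eta(T)})}\big]\longrightarrow f_T(\gamma):=\sup\big\{f(u_T)-I_{[0,T]}(u):u_0=\gamma\big\}\,.
\]
\end{lemma}

\begin{proof}
Tildes refer to the symmetric process with parameters $\alpha,A,\tilde\beta,\tilde B$, where
\[
\tilde\beta/\tilde B=e^{-E/2}\beta/B\,,\qquad(1-\tilde\beta)/\tilde B=e^{E/2}(1-\beta)/B\,.
\]
Let $g(x)=Ex/2$. Then $\ms H(\gamma,H)=\tilde{\ms H}(\gamma,H+g)-\tilde{\ms H}(\gamma,g)$. Hence $I=\tilde I-\tilde J_g$, where
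\[
\tilde J_g(u)=\<u_T-u_0,g\>-\int_0^T\!\Big\{\frac E2[u_t(0)-u_t(1)]+\frac{E^2}4\!\int\sigma(u_t)\,dx+\mf b_{\tilde\beta,\tilde B}\big(u_t(1),\tfrac E2\big)\Big\}dt\,.
\]

By Girsanov's formula, $\log(d\bb P/d\tilde{\bb P})=NZ_N+O(1+\mc N/N)$. Here $\mc N$ is the number of boundary flips. The bounded variable $Z_N$ is given by the last display, with $u_t(0)$, $u_t(1)$ and $2\int\sigma(u_t)$ replaced by $\eta_1$, $\eta_{N-1}$ and $N^{-1}\sum_i(\eta_i-\eta_{i+1})^2$. As $\mc N$ is dominated by a Poisson variable of mean $CN$, all exponential moments of $\mc N/N$ are bounded. By H\"older's inequality, the error term can be dropped.

Let $J^\eps$ be obtained from $\tilde J_g$ by replacing the density, in the time integral, by its averages over blocks of length $\eps$. Smooth slightly the indicators of the blocks, so that $J^\eps$ is a bounded continuous functional of the trajectory of the empirical measure. The replacement estimate allows us to substitute $J^\eps$ for $Z_N$, with an error which vanishes as $N\to\infty$ and then $\eps\to0$. Extend $f$ continuously to measures. By Varadhan's lemma, the limit in $N$ with $J^\eps$ is the supremum of $f(u_T)+J^\eps(u)-\tilde I(u)$ over the paths with $u_0=\gamma$.

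The functionals $J^\eps$ are uniformly bounded on paths with values in $\ms M$. By \eqref{en}, they converge to $\tilde J_g$ uniformly on the level sets of $\tilde I$. Let $\eps\to0$.
\end{proof}

We also use the following consequence of Mogulskii's theorem and Varadhan's lemma \cite{DZ}.
\begin{itemize}
\item[($\ast$)] If $\Theta\in C(\ms M)$ and $N^{-1}\log\mu_N(\eta)+\Theta(\gamma_\eta)\to0$ uniformly in $\eta$, then $\gamma_\eta$ satisfies under $\mu_N$ a large deviations principle with rate function $\int\mf h(\gamma)\,dx+\Theta(\gamma)$.
\end{itemize}

\begin{proposition}\label{fix}
For fixed $A,B>0$, $\max_\eta|N^{-1}\log\mu_N(\eta)+S(\gamma_\eta)|\to0$.
\end{proposition}

\begin{proof}
By \eqref{lip}, the functions $\gamma_\eta\mapsto-N^{-1}\log\mu_N(\eta)$ extend to uniformly Lipschitz functions on $\ms M$. They are uniformly bounded, since some configuration has probability at least $2^{-N}$. Let $\Theta$ be a uniform limit along a subsequence, and let $R=\int\mf h+\Theta$. By ($\ast$), $R$ is the rate function along this subsequence, so $\min R=0$. As $\mf h(\gamma_\eta)=0$, it suffices to prove that $R=S$.

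Lemma \ref{dyn} holds for every convergent sequence of initial profiles. Therefore $f_T$ is continuous and the convergence is uniform in the initial configuration. By stationarity and Varadhan's lemma, $\sup(f-R)=\sup(f_T-R)$ for all $f\in C(\ms M)$. This says that $\sup(f-R)=\sup(f-R_T)$, where
\[
R_T(\gamma)=\min\{R(u_0)+I_{[0,T]}(u):u_T=\gamma\}\,.
\]
By Lemma \ref{comp}, the minimum is attained and $R_T$ is lower semicontinuous. Hence $R=R_T$ for all $T$.

If $R(\gamma)=0$, there are arbitrarily long paths of zero cost which end at $\gamma$. By Lemma \ref{relax}, $\gamma=\bar\rho$. Thus $R(\bar\rho)=0$, and $R=R_T$ gives $R\le V=S$.

For the converse, fix $\gamma$ and $\eps>0$. Let $T_0$ be given by Lemma \ref{relax}. For each $n$ there is a path $u^n$ of duration $n(T_0+1)$ which ends at $\gamma$ and costs at most $R(\gamma)$. By \eqref{add}, on some interval of length $T_0+1$ its cost is at most $R(\gamma)/n$. By Lemma \ref{comp}, a subsequence of these pieces converges in $L^2([0,T_0+1],C([0,1]))$ to a path of zero cost. The limit is within $\eps$ of $\bar\rho$ during its last unit of time.

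So, for some $n$, $\|u^n_s-\bar\rho\|_\infty\le2\eps$ on a set of times of positive measure. By Lemma \ref{low}, $S(\gamma)\le S(u^n_s)+R(\gamma)$ for one of these times. Letting $\eps\to0$ gives $S\le R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3} and Corollary \ref{c4}]
The difference $S^{A,B}-S^{A',B'}$ is continuous on $\ms M$, and every profile is a limit of profiles $\gamma_{\eta^N}$. So Proposition \ref{fix} and \eqref{res} give the second assertion of the theorem for positive resistances. It extends to vanishing ones by Theorem \ref{t1}.

Given $\delta>0$, choose finitely many pairs of positive resistances whose images under $z$ are $\delta$-dense in the triangle. Apply Proposition \ref{fix} to each of them. By \eqref{res} and the estimate just proved, the supremum in the first assertion is at most $C\sqrt\delta+o(1)$. This proves the theorem.

If $z(A_N,B_N)$ converges, the functionals $\Sigma^{A_N,B_N}$ form a Cauchy sequence in $C(\ms M)$. The corollary follows from ($\ast$) and Theorem \ref{t2}.
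\end{proof}

\section{Lagrangian phase transitions}\label{s8}

\begin{proof}[Proof of Theorem \ref{t5}]
(a) In the fan and critical regimes, $\Sigma$ is a supremum of affine functionals and $\int\mf h$ is strictly convex. The optimizer is unique by Theorem \ref{t1}.

In the shock regime, $W''\ge4/E^2$ on $\bb I$, and $\mf a_\varrho'\ge2\sqrt{\sigma(\varrho)}$. By \eqref{U2}, the second variation of $\ms G(\gamma,\cdot)$ in a direction $\xi\ne0$ is at least
\[
4\kappa E^{-2}\|\xi\|_2^2-\<\sigma(F),\xi^2\>\,.
\]
Since $F$ is strictly monotone, $\sigma(F)<1/4$ a.e. So this is positive if $E^2\le16\kappa$, and the minimizer is unique.

In all these cases, the compactness of $\mc K$ shows that the optimizer $\varphi$ is continuous in $\gamma$. Hence $\Sigma$ is differentiable along segments, with gradient $-\varphi$.

\smallskip
(b) As in \cite{B10,B11}, the idea is that for large fields the minimizers are close to step functions. By symmetry, let $E\to+\infty$. Put $y_0=\ell_0(0)$, $y_1=\ell_1(0)$ and $D=y_1-y_0$. Since $A+B>0$, we have $D\to\infty$ and $D=O(\log E)$, and the intervals $[y_0,y_1]$ increase with $E$. For large $E$, $\chi(0)=-D<0<\chi(E)$, so the system is in the shock regime.

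Every $\varphi\in\overline{\mc F}$ can be written as $y_0+D\psi$, where $\psi$ is non-decreasing with values in $[0,1]$. We have $W(p)=\log E+\mf h(p/E)$, and by Jensen's inequality $0\ge\int\mf h(\nabla\varphi/E)\ge\mf h(D/E)\to0$. Suppose that $A>0$ and let $y=\ell_0(p)$. Then
\[
U_0'(y)=E^{-1}\log[p/(E-p)]\,,\qquad p\ge c\,(y-y_0)\,,\qquad E-p\ge c\,(\ell_0(E)-y)\,.
\]
Hence the oscillation of $U_0$ is $O(E^{-1}\log^2E)$. The same holds for $U_1$.

Let $\Lambda(y)=\log(1+e^y)$ and $\lambda=[\Lambda(y_1)-\Lambda(y_0)]/D$. Consider
\[
g(a)=\Lambda(y_0)+\lambda Da-\Lambda(y_0+Da)\,,\qquad0\le a\le1\,.
\]
This function is concave, vanishes at $0$ and $1$, and is at most $D$. For large $E$, the interval $[y_0,y_1]$ contains a fixed interval, so $\max g$, $\lambda D$ and $(1-\lambda)D$ are bounded below. Thus there is $c_0>0$, independent of $E$, such that
\[
g(a)\ge c_0\,a(1-a)\,,\qquad\lambda D\ge3c_0\,,\qquad(1-\lambda)D\ge3c_0\,.
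\]

The profiles
\[
\gamma_r(x)=1-\lambda+(c_0/D)(r+1-2x)\,,\qquad|r|\le1\,,
\]
take values in $(0,1)$. By the previous estimates, uniformly in $r$ and in $\varphi\in\overline{\mc F}$,
\begin{equation}\label{app}
\ms G(\gamma_r,\varphi)=C(r,E)+\int_0^1\{g(\psi)+c_0(2x-1-r)\psi\}\,dx+o(1)\,.
\end{equation}
Let $M=\int\psi$. Since $\psi$ is monotone with values in $[0,1]$,
\[
\int(2x-1)\psi\,dx=\frac12\iint|\psi(x)-\psi(y)|\,dx\,dy\ge\int\psi^2\,dx-M^2\,.
\]
So the integral in \eqref{app} is at least $c_0\{M(1-M)-rM\}$. On the other hand, let $\psi$ rise linearly from $0$ to $1$ on an interval of length $D/E$ adjacent to $x=1$, or to $x=0$. The integral is then $o(1)$, or $-c_0r+o(1)$, respectively. Therefore, for large $E$, every minimizer of $\ms G(\gamma_r,\cdot)$ satisfies
\[
M(1-M)-rM\le\min\{0,-r\}+1/8\,.
\]

This inequality excludes $M=1/2$. It forces $M>1/2$ for $r=1$ and $M<1/2$ for $r=-1$. Consider the set of $r$ for which some minimizer has $M\ge1/2$, and the set of $r$ for which some minimizer has $M\le1/2$. They are non-empty, they cover $[-1,1]$, and they are closed because $\mc K$ is compact. So they intersect.

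At a common point, $\gamma=\gamma_r$ has two minimizers with $\int\varphi^-<\int\varphi^+$. The function $t\mapsto\Sigma(\gamma+t)$ is concave and lies below both lines $\Sigma(\gamma)-t\int\varphi^\pm$. It therefore has a corner at $0$. Since $t\mapsto\int\mf h(\gamma+t)$ is smooth and $V=S$, the proof is complete.
\end{proof}

\appendix

\section{The Burgers equation with mixed boundary conditions}

Let $F$ take values in $(0,1)$, and put $\varphi=\mf h'(F)$ and $j=E\sigma(F)-\nabla F$. Then
\begin{equation}\label{jphi}
j=\sigma(F)(E-\nabla\varphi)\,,\qquad-\nabla j=\sigma(F)\{\Delta\varphi+(1-2F)\,\mf m(\nabla\varphi)\}\,.
\end{equation}
Since $\mf a_\varrho(\varphi)=(F-\varrho)/\sigma(F)$, the boundary conditions in \eqref{hyd} are equivalent to \eqref{BC}.

\begin{lemma}\label{stat}
{\rm (a)} If $\varphi\in C^1([0,1])$ satisfies \eqref{BC}, then $\nabla\varphi$ takes the value $p_*$.

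{\rm (b)} Equation \eqref{hyd} has a unique stationary solution $\bar\rho\in\ms M$. It is smooth and $0<\bar\rho<1$. The function $\bar\varphi$ belongs to $\mc F$ and solves \eqref{EL}--\eqref{BC} for $\gamma=\bar\rho$. In the critical regime, $\nabla\bar\varphi\equiv p_*$.
\end{lemma}

\begin{proof}
(a) If $\nabla\varphi>p_*$ everywhere, then $\varphi(1)>\ell_0(p_*)+p_*=\ell_1(p_*)\ge\varphi(1)$, which is absurd. The case $\nabla\varphi<p_*$ is symmetric.

(b) For $j\in\bb R$, solve $\nabla\rho=E\max\{\sigma(\rho),0\}-j$ with $\rho(0)=\alpha-Aj$. The quantity $\rho(1)-\beta-Bj$ is continuous in $j$ and decreases strictly from $+\infty$ to $-\infty$. Let $\bar\jmath$ be its zero and $\bar\rho$ the corresponding solution. Both depend continuously on $(A,B)$.

If $\bar\jmath>0$, then $\bar\rho(0)<1$, $\bar\rho(1)>0$, and $\nabla\bar\rho<0$ wherever $\bar\rho\notin(0,1)$. Hence $0<\bar\rho<1$. The case $\bar\jmath<0$ is symmetric. If $\bar\jmath=0$, use that $0$ and $1$ are equilibria of the differential equation.

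By \eqref{jphi}, $\bar\varphi$ solves \eqref{EL} for $\gamma=\bar\rho$. Since $E-\nabla\bar\varphi=\bar\jmath/\sigma(\bar\rho)$ and $\Delta\bar\rho=E\sigma'(\bar\rho)\nabla\bar\rho$, each of $\nabla\bar\varphi-E$ and $\nabla\bar\varphi$ vanishes everywhere or nowhere. The remaining assertions follow from (a).
\end{proof}

We now linearize \eqref{hyd}. Let $\omega(x)=\exp\{E\int_0^x(2\bar\rho-1)\,dy\}$, and let $\bb H$ be the space $L^2$ of the measure $\omega\,(dx+A\delta_0+B\delta_1)$. The closed form $\int\omega(\nabla Y)^2dx$, with domain $\mc H^1$, defines a non-negative self-adjoint operator $\mc A$ on $\bb H$. Its domain consists of the functions in $\mc H^2$ whose derivative vanishes at the pinned end-points. It acts by
\[
\mc AY=-\omega^{-1}\nabla(\omega\nabla Y)\ \text{ in }(0,1)\,,\quad\mc AY(0)=-A^{-1}\nabla Y(0)\,,\quad\mc AY(1)=B^{-1}\nabla Y(1)\,,
\]
the last two formulas at the end-points which are not pinned. The resolvent is compact, the eigenfunctions are smooth, and the kernel consists of the constants. The graph norm of $\mc A^n$ dominates the norm of $\mc H^{2n}$.

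\begin{lemma}\label{relax}
For all $n\ge0$ and $\eps>0$ there is $T_0$ such that every path $w$ of zero cost on an interval $[0,T]$ satisfies $\|w_t-\bar\rho\|_{C^n}\le\eps$ for $T_0\le t\le T$.
\end{lemma}

\begin{proof}
The derivative of $\lambda\mapsto J_{\lambda G}(w)$ at $0$ vanishes. Thus, for smooth admissible $G$,
\[
\<w_t-w_0,G\>=\int_0^t\Big\{\<j_s-\bar\jmath,\nabla G\>-\frac{(w_s-\bar\rho)(0)}AG(0)-\frac{(w_s-\bar\rho)(1)}BG(1)\Big\}ds\,,
\]
where $j=E\sigma(w)-\nabla w$ is square integrable and the terms at pinned end-points are absent. Define
\[
h_t(x)=\int_0^x(w_0-\bar\rho)\,dy-\int_0^t(j_s(x)-\bar\jmath)\,ds\,.
\]
Taking $G$ with compact support shows that $\nabla h=w-\bar\rho$. In particular $h$ is bounded, and
\[
\partial_th=\Delta h+E(2\bar\rho-1)\nabla h+E(\nabla h)^2\,.
\]
Taking a general $G$ gives $A\,\partial_th=\nabla h$ at $0$ and $B\,\partial_th=-\nabla h$ at $1$. At a pinned end-point these hold because $w$ is admissible.

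Let $Y=(e^{Eh}-1)/E$, or $Y=h$ if $E=0$. By the chain rule, $Y$ is square integrable in time with values in the domain of $\mc A$, and $\partial_tY=-\mc AY$ in $L^2([0,T],\bb H)$. Therefore
\begin{equation}\label{HC}
Y_t=e^{-t\mc A}Y_0\,,\qquad w=\bar\rho+\frac{\nabla Y}{1+EY}\,.
\end{equation}
As $|h_0|\le1$, the function $Y_0$ is bounded uniformly in $w$, and its mean $\bar Y$ in $\bb H$ satisfies $1+E\bar Y\ge e^{-|E|}$. By the spectral theorem, $Y_t\to\bar Y$ in $C^{n+1}$, uniformly in $w$.
\end{proof}

We use the strong maximum principle and Hopf's lemma \cite[Chapter 3]{PW} in the following form.
\begin{itemize}
\item[(MP)] Let $y$ be a smooth solution of $\partial_ty=\Delta y+b\nabla y+cy$ on $[0,\infty)\times[0,1]$, with $b$, $c$ continuous and $y_0>0$. If $y$ ever vanishes, then at the first such time it vanishes at an end-point. At this point $\partial_ty\le0$ and the inward derivative of $y$ is strictly positive.
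\end{itemize}
A \emph{regular solution} of \eqref{hyd} is a classical solution which is smooth on $[0,\infty)\times[0,1]$ and takes values in $(0,1)$. It has zero cost.

\begin{lemma}\label{reg}
{\rm (a)} Let $F$ be a smooth profile with values in $(0,1)$ which satisfies the boundary conditions in \eqref{hyd}. Assume that its current satisfies $\nabla j=0$ at the pinned end-points. Then there are regular solutions with $w^n_0\to F$ in $C^2$.

{\rm (b)} Let $w$ be a regular solution. If $j$ has no zero at time $0$, it has none at any time. The same holds for $\nabla w$.
\end{lemma}

\begin{proof}
When applying (MP) we discuss only $x=0$, the other end-point being symmetric.

(a) Let $h=\int_0^x(F-\bar\rho)\,dy$, define $Y$ from $h$ as above, and put $X=e^{Eh}(\bar\jmath-j)$. In $(0,1)$ we have $\omega^{-1}\nabla(\omega\nabla Y)=X$. The boundary conditions give $\nabla Y(0)=AX(0)$ and $\nabla Y(1)=-BX(1)$. Thus $Y$ is in the domain of $\mc A$, and $-\mc AY=X$ in $\bb H$. At a pinned end-point, $\nabla h=\nabla j=0$, so $\nabla X=0$. Hence $Y$ is in the domain of $\mc A^2$. The partial sums $Y^n$ of its eigenfunction expansion therefore converge to $Y$ in $\mc H^4$, and so in $C^3$.

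The function $y=1+E\,e^{-t\mc A}Y^n$ is smooth, and $y_0>0$ for large $n$. It satisfies $\nabla y=A\,\partial_ty$ at $0$, so it stays positive by (MP). Formula \eqref{HC} then defines a smooth solution $w^n$ of \eqref{hyd}, and $w^n_0\to F$ in $C^2$.

For large $n$, $0<w^n_0<1$. Both $w^n$ and $1-w^n$ solve $\partial_ty=\Delta y-E\sigma'(w^n)\nabla y$. If $w^n(t,0)=0$, then $A\nabla w^n(t,0)=-\alpha<0$. If $w^n(t,0)=1$, then $A\nabla w^n(t,0)=1-\alpha>0$. By (MP), $0<w^n<1$.

(b) The current solves $\partial_tj=\Delta j-E\sigma'(w)\nabla j$, with $\nabla j=A\,\partial_tj$ at $0$. Apply (MP) to $\pm j$.

The function $y=\nabla w$ solves $\partial_ty=\Delta y-E\sigma'(w)\nabla y+2E(\nabla w)\,y$. At $x=0$ we have $Ay=g(w)$, where $g(a)=AE\sigma(a)+a-\alpha$. Differentiating in time,
\[
A\,\partial_ty=g'(w)\{\nabla y-E\sigma'(w)\,y\}\,.
\]
The polynomial $g$ has degree at most two and $g(0)<0<g(1)$. So $g'>0$ at its only zero in $(0,1)$. Hence, whenever $y(t,0)=0$, we have $\nabla y=A\,\partial_ty/g'(w)$ with $g'(w)>0$. Apply (MP) to $\pm y$.
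\end{proof}

\end{document}
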